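\documentclass[11pt]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\odd}{odd}

\title{Haj\'os' conjecture up to an additive constant\\ for graphs with few hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1968, Lov\'asz proved that a graph with at most one vertex of even degree can be decomposed into paths, one ending at each vertex of odd degree. We prove that a graph with $h$ vertices of even degree can be decomposed into such paths and $O(h^3)$ cycles, whatever its order. Haj\'os' conjecture is equivalent to the same statement with $h/2$ cycles. We deduce that if an $n$-vertex graph has maximum degree at least $n-k$ or a vertex cover of size $k$, then both Haj\'os' bound $n/2$ and the conjectured optimal bound $3n/2$ in the Erd\H{o}s--Gallai problem hold up to an additive error which depends only on $k$.
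\end{abstract}

\section{Introduction}\label{sec:intro}

How few cycles suffice to decompose a graph? We call a vertex \emph{even} or \emph{odd} according to its degree, and a graph \emph{Eulerian} if all its vertices are even. These are the graphs which have a cycle decomposition. Haj\'os proposed the following answer (see~\cite{lovasz}).

\begin{conjecture}[Haj\'os]\label{conj:hajos}
Every Eulerian graph on $n$ vertices can be decomposed into at most $\lfloor(n-1)/2\rfloor$ cycles.
\end{conjecture}

Kim~\cite{kim} and, independently, OpenAI~\cite{oai} recently proved the conjecture of Erd\H{o}s and Gallai that every $n$-vertex graph can be decomposed into $O(n)$ cycles and edges. This gives Conjecture~\ref{conj:hajos} up to a large constant factor, and Kim asked for the optimal constant. An example of Erd\H{o}s~\cite{erdos} shows that it is at least $3/2$, and Conjecture~\ref{conj:hajos} would show that it equals $3/2$ (see~\cite{bm}).

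Conjecture~\ref{conj:hajos} is known for graphs of maximum degree four~\cite{fk,gm}, planar graphs~\cite{seyffarth}, projective-planar graphs~\cite{fx}, graphs of pathwidth at most six~\cite{fgh} and graphs on at most twelve vertices~\cite{hns}. Fan~\cite{fan03} proved its covering version. For graphs of linear minimum degree, Gir\~ao, Granet, K\"uhn and Osthus~\cite{ggko} obtained the bounds $n/2+o(n)$ and $3n/2+o(n)$ in the two problems.

The conjecture can be restated in terms of paths. Let $\odd(G)$ be the number of odd vertices of $G$, and let $\psi(G)$ be the least number of cycles in a decomposition of $G$ into cycles and exactly $\odd(G)/2$ paths. In such a decomposition, one path ends at each odd vertex and none ends at an even vertex. If we join a new vertex $r$ to all odd vertices, then these decompositions correspond to the cycle decompositions of the new graph, and the paths correspond to the cycles through $r$. So Conjecture~\ref{conj:hajos} is equivalent to the statement that $\psi(G)\leq h/2$ for every graph $G$ with $h$ even vertices.

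Lov\'asz~\cite{lovasz} proved this statement for $h\leq 1$. The Erd\H{o}s--Gallai theorem gives $\psi(G)=O(n)$. As far as we know, no bound in terms of $h$ alone was known, even for $h=2$. Our main result is such a bound.

\begin{theorem}\label{thm:main}
Every graph $G$ with at most $h$ even vertices can be decomposed into $\odd(G)/2$ paths and at most $6(h^3-h)$ cycles.
\end{theorem}

If $r$ is a vertex of an Eulerian graph $G$, then the odd vertices of $G-r$ are the neighbors of $r$. Applying Theorem~\ref{thm:main} to $G-r$ and closing each path through $r$, we obtain the following.

\begin{corollary}\label{cor:degree}
Let $r$ be a vertex of an Eulerian graph $G$ which is adjacent to all but at most $h$ of the other vertices. Then $G$ can be decomposed into at most $d(r)/2+6(h^3-h)$ cycles.
\end{corollary}

At least $d(r)/2$ cycles are needed, so this determines the minimum number of cycles up to an error which does not depend on $n$.

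Conjecture~\ref{conj:hajos} is tight for graphs with a vertex of degree $n-1$, and also for $K_{2,n-2}$ with $n$ even. The example of Erd\H{o}s is an unbalanced complete bipartite graph. The next notion covers all these graphs, and also the graphs obtained from them by adding a few vertices with arbitrary neighborhoods.

\begin{definition}\label{def:hub}
A set $D\subseteq V(G)$ is a \emph{hub set} if each component of $G-D$ lies in the neighborhood of a single vertex of $D$.
\end{definition}

The complement of the neighborhood of any vertex is a hub set, so every graph has a hub set of size $n-\Delta(G)$. In a graph without isolated vertices, every vertex cover is a hub set.

\begin{theorem}\label{thm:hub}
Let $G$ be a graph on $n$ vertices with a hub set of size $k$.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{hub:euler} If $G$ is Eulerian, then it can be decomposed into at most $n/2+50k^4$ cycles.
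\item\label{hub:all} $G$ can be decomposed into at most $3n/2+50k^4$ cycles and edges.
\end{enumerate}
\end{theorem}

Both leading constants are best possible. For~\ref{hub:all}, we recall the example of Erd\H{o}s. Let $k$ be odd. The graph $K_{k,N}$ has a hub set of size $k$. Any decomposition has at least $N$ single edges, and every cycle has length at most $2k$, so there are at least $N+(k-1)N/(2k)=(3/2-1/(2k))N$ parts. Thus $3/2$ is the optimal constant for graphs with a hub set of size $o(n^{1/4})$.

These results fall short of Conjecture~\ref{conj:hajos}, and they do not determine the optimal constant for general graphs. They improve on the $O(n)$ bound only when $h$ or $k$ is small compared with $n$.

\subsection{Previous bounds and our approach}

The proofs of the general bounds~\cite{bm,cfs,kim,oai} use a number of cycles which grows with the number of vertices. We may use only a bounded number. These cycles cannot be confined to a small part of the graph. For example, let $n$ be even and let $G$ be $K_n$ with one edge removed. Then $h=2$, and $(n-2)/2$ paths cover at most $n-3$ edges at each odd vertex. So every odd vertex has to lie on a cycle.

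Our starting point is the method of Lov\'asz~\cite{lovasz}, which was developed for Gallai's conjecture on path decompositions by Donald~\cite{donald}, Pyber~\cite{pyber}, Dean and Kouider~\cite{dk} and Fan~\cite{fan05}. It inserts an edge $xz$ into a path decomposition by rotating paths at $z$. It succeeds if some path ends at $x$ and at every neighbor of $z$. Otherwise it may fail, and then it inserts $xz$ but removes another edge at $z$.

We allow an unbounded number of such failures. We arrange the insertions so that the removed edges form a single path, and we close this path into one cycle at the end. This is the new idea of the paper, and it gives the following theorem. It says that the edges from two vertices to their common neighbors can be inserted at a cost which does not depend on how many common neighbors there are.

\begin{theorem}\label{thm:twin}
Let $G$ be a graph with at most $h$ non-isolated even vertices, and let $u$ and $v$ be distinct vertices of $G$. Then $G$ has an Eulerian subgraph $F$ with the following properties.
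\begin{enumerate}[label=\upshape(\roman*)]
\item\label{tw:most} All but at most $3h+1$ common neighbors of $u$ and $v$ in $G$ are adjacent to $u$ in $F$.
\item\label{tw:few} At most $2h$ edges of $F$ are incident with neither $u$ nor $v$.
\item\label{tw:cost} $\psi(G)\leq\psi(G-F)+8h+14$.
\end{enumerate}
\end{theorem}

The only decomposition theorem which we use is the theorem of Lov\'asz that $\psi(G)=0$ if all vertices of $G$ are odd~\cite{lovasz}. We made no attempt to optimize the numerical constants.

Section~\ref{sec:outline} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:twin} and sketches the proof of the latter. Section~\ref{sec:prelim} contains the basic operations on path decompositions. Theorems~\ref{thm:twin} and~\ref{thm:hub} are proved in Sections~\ref{sec:twin} and~\ref{sec:hub}, and Section~\ref{sec:conclusion} lists some open problems.

\subsection{Notation}\label{sec:notation}

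Graphs are finite and simple. For a subgraph $F$ of $G$, the graph $G-F$ is obtained by deleting the edges of $F$. If $F$ is Eulerian, then $G$ and $G-F$ have the same odd vertices. In particular,
\begin{equation}\label{eq:cycle}
\psi(G)\leq\psi(G-C)+1\qquad\text{for every cycle $C$ of $G$.}
\end{equation}

An \emph{arrangement} of a graph is a decomposition of its edges into paths and cycles, in which paths of length zero are allowed and may be repeated. Every path has two \emph{ends}, and a path of length zero has both ends at its only vertex. The number of ends at a vertex has the same parity as its degree. A vertex is \emph{bare} if there is no end at it. An arrangement is \emph{exact} if it has one end at each odd vertex and no end at any even vertex. Thus $\psi(G)$ is the least number of cycles in an exact arrangement of $G$.

When we pass from one arrangement to another, we say that \emph{an end moves from $x$ to $y$} if the number of ends drops by one at $x$, rises by one at $y$, and stays the same at all other vertices.

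\section{Proof of Theorem~\ref{thm:main} and outline}\label{sec:outline}

\subsection{The procedure}\label{sec:procedure}

We eliminate the even vertices one at a time. Besides Theorem~\ref{thm:twin}, we need two simple reductions, which we prove in Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:walk}
If $z$ is an odd vertex of $G$ with exactly one even neighbor $u$, then $\psi(G)\leq\psi(G-uz)$.
\end{lemma}

\begin{lemma}\label{lem:isolate}
Let $u$ be a non-isolated even vertex of $G$. Then there is a graph $G^*$ with fewer non-isolated even vertices than $G$ such that $\psi(G)\leq\psi(G^*)+d_G(u)/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $f(h)=6(h^3-h)$. We show that $\psi(G)\leq f(h)$ whenever $G$ has at most $h$ non-isolated even vertices. We use induction on $h$, and for fixed $h$ we use induction on the number of edges. If $G$ has no non-isolated even vertex, then $\psi(G)=0$ by the theorem of Lov\'asz. Otherwise, let $u$ be such a vertex, and let $R=\{v_1,\dots,v_t\}$ be the set of the others, so that $t\leq h-1$. Every neighbor of $u$ outside $R$ is odd.

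Suppose first that some $z\in N(u)\setminus R$ has no neighbor in $R$. Deleting $uz$ makes $u$ odd and $z$ even, so $G-uz$ has at most $h$ non-isolated even vertices. Lemma~\ref{lem:walk} and induction give $\psi(G)\leq\psi(G-uz)\leq f(h)$.

So we may assume that each $x\in N(u)\setminus R$ has a neighbor $v_{i(x)}\in R$. As $u$ is not isolated, $R$ is nonempty and $h\geq 2$. Put $G_0=G$. For $i=1,\dots,t$, let $F_i$ be given by Theorem~\ref{thm:twin} for the graph $G_{i-1}$ and the vertices $u$ and $v_i$, and put $G_i=G_{i-1}-F_i$. The graphs $F_i$ are Eulerian, so each $G_i$ has at most $h$ non-isolated even vertices, and $u$ stays even. By~\ref{tw:cost}, we have
$$\psi(G)\leq\psi(G_t)+t(8h+14).$$

Next we bound the degree of $u$ in $G_t$. Let $x\notin R$ be a neighbor of $u$ in $G_t$, and write $i=i(x)$. If $xv_i$ is an edge of $G_{i-1}$, then $x$ is a common neighbor of $u$ and $v_i$ in $G_{i-1}$ which is not adjacent to $u$ in $F_i$. By~\ref{tw:most}, there are at most $t(3h+1)$ such vertices $x$. Otherwise, $xv_i$ lies in $F_j$ for some $j<i$, and it is incident with neither $u$ nor $v_j$. Distinct vertices $x$ give distinct edges, so by~\ref{tw:few} there are at most $2ht$ such vertices. Together with the neighbors in $R$, this gives $d_{G_t}(u)\leq t(5h+2)$.

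If $u$ is isolated in $G_t$, then $\psi(G_t)\leq f(h-1)$ by induction. Otherwise, Lemma~\ref{lem:isolate} and induction give $\psi(G_t)\leq f(h-1)+t(5h+2)/2$. In both cases, as $t\leq h-1$ and $h\geq 2$, we obtain
$$\psi(G)\leq f(h-1)+(h-1)\Big(\frac{21}{2}h+15\Big)\leq f(h-1)+18h(h-1)=f(h).\qedhere$$
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm:twin}}\label{sec:outline-twin}

The graph $F$ consists of all edges between $\{u,v\}$ and a set $X$ of common neighbors, together with at most $h$ cycles of length four. We start from an exact arrangement of $G-F$ and insert the edges of $F$. Each insertion moves one end. An edge can always be inserted at the cost of one new cycle (Lemma~\ref{lem:force}), but we can afford this only $O(h)$ times. All other edges are inserted by rotations, which create no cycles but may fail at a bare vertex (Lemma~\ref{lem:rotate}). The proof has three stages.

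\begin{enumerate}[label=\upshape(\arabic*)]
\item \emph{Moving the bare vertices into $X$} (Sections~\ref{sec:F} and~\ref{sec:states}). Using the reserved short cycles, we bring ends from $X$ to the even vertices which have neighbors in $X$. After this, every bare neighbor of a vertex of $X$ lies in $X$, and one of its edges to $\{u,v\}$ is still missing.
\item \emph{Collecting the failures on one path} (Section~\ref{sec:steps}). We keep a path or cycle $P$ of missing edges which starts and finishes in $\{u,v\}$, and we send an end backwards along $P$. Suppose that a rotation at a vertex $z$ of $P$ fails at a bare vertex $y\in X$, so that the edge $zy$ is removed. The inner vertices of $P$ are never bare, so $y$ is not on $P$. We can thus reroute $P$ through $zy$ and the missing edge from $y$ to $\{u,v\}$. The ends needed for this are brought from $X$ to $\{u,v\}$. Here we have more edges to choose from than there are bare vertices, so some choice succeeds.
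\item \emph{Finishing} (Section~\ref{sec:finish}). When only $O(h)$ edges outside $P$ are missing, we close $P$ into a cycle and pay for the other edges one by one.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We describe two ways of inserting an edge into an arrangement, and we prove Lemmas~\ref{lem:walk} and~\ref{lem:isolate}.

\begin{lemma}\label{lem:force}
Let $\mathcal D$ be an arrangement of a graph $H$. Let $x$ and $z$ be distinct non-adjacent vertices, where $x$ is not bare. Then $H+xz$ has an arrangement with at most one more cycle than $\mathcal D$ in which an end has moved from $x$ to $z$.
\end{lemma}

\begin{proof}
Let $Q$ be a path of $\mathcal D$ with an end at $x$. If $z\notin V(Q)$, we extend $Q$ by $xz$. Otherwise, $xz$ forms a cycle with the subpath of $Q$ between $z$ and $x$, and the rest of $Q$ is a path, possibly of length zero, with an end at $z$.
\end{proof}

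Suppose that $x_0$ is not bare and that no edge of the path $x_0x_1\cdots x_j$ lies in $H$. Applying Lemma~\ref{lem:force} to these edges in order inserts all of them, moves an end from $x_0$ to $x_j$, and creates at most $j$ cycles. We call this \emph{forcing an end along} $x_0x_1\cdots x_j$.

The next lemma is the rotation argument of Lov\'asz~\cite{lovasz}. Counting the possible failures in this way goes back to the work on Gallai's conjecture, see in particular~\cite{dk,fan05}. We give the proof, since we need to know what happens in case of a failure.

\begin{lemma}\label{lem:rotate}
Let $\mathcal D$ be an arrangement of a graph $H$, and let $z$ be a vertex. Let $S$ be a nonempty set of vertices outside $N_H(z)\cup\{z\}$, none of which is bare. Let $W$ be the set of bare vertices in $N_H(z)$. Then one of the following holds.
\begin{enumerate}[label=\upshape(R\arabic*)]
\item\label{r:success} For some $x\in S$, the graph $H+xz$ has an arrangement with the same cycles as $\mathcal D$ in which an end has moved from $x$ to $z$.
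\item\label{r:failure} We have $|S|\leq|W|$, and for some $x\in S$ and $y\in W$, the graph $H+xz-yz$ has an arrangement with the same cycles as $\mathcal D$ in which an end has moved from $x$ to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $x\in S\cup N_H(z)$ which is not bare, choose a path $Q_x$ of $\mathcal D$ with an end at $x$. If $z\in V(Q_x)$, let $T_x$ be the subpath of $Q_x$ from $z$ to $x$, and let $\sigma(x)$ be the neighbor of $z$ on $T_x$. The paths $T_x$ are pairwise edge-disjoint. Indeed, if $Q_x=Q_{x'}$ with $x\neq x'$, then $x$ and $x'$ are the two ends of this path, and $T_x$ and $T_{x'}$ meet only in $z$. So $\sigma$ is injective. Its values lie in $N_H(z)$, and hence outside $S$.

For $x_0\in S$, put $x_{i+1}=\sigma(x_i)$ as long as this is defined. By the properties of $\sigma$, this sequence has no repeated vertex, and the sequences starting at distinct vertices of $S$ are disjoint. Let $x_j$ be the last vertex of the sequence. Then either $x_j\in W$, or $x_j$ is not bare and $z\notin V(Q_{x_j})$.

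For each $i<j$, we replace the subpath $T_{x_i}$ by $T_{x_i}-zx_{i+1}+zx_i$. This is a path from $z$ to $x_{i+1}$ on the same vertex set, so all paths of $\mathcal D$ remain paths. If $j\geq 1$, then we obtain an arrangement of $H+x_0z-x_jz$ in which an end has moved from $x_0$ to $x_j$. If $x_j\notin W$, then $Q_{x_j}$ avoids $z$ and has not been changed, and extending it by $x_jz$ gives~\ref{r:success}. This also covers the case $j=0$. If the sequence finishes in $W$ for every $x_0\in S$, then $|S|\leq|W|$, and any one of the sequences gives~\ref{r:failure}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
In $G-uz$, the vertex $u$ and all neighbors of $z$ are odd, and $z$ is even. We apply Lemma~\ref{lem:rotate} with $S=\{u\}$ to an exact arrangement of $G-uz$. As $W$ is empty,~\ref{r:success} holds, and the resulting arrangement of $G$ is exact.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:isolate}]
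We remove cycles through $u$ until none is left, and we call the remaining graph $G'$. By~\eqref{eq:cycle}, we have $\psi(G)\leq\psi(G')+d_G(u)/2$. Let $x_1,\dots,x_{2j}$ be the neighbors of $u$ in $G'$. They lie in distinct components of $G'-u$. Let $G^*$ be obtained from $G'-u$ by adding the edges $x_{2i-1}x_{2i}$ for $1\leq i\leq j$. Every vertex of $G^*$ has the same degree as in $G'$, so $G^*$ has fewer non-isolated even vertices than $G$.

The new edges are bridges of $G^*$, and they lie in distinct components. So in an exact arrangement of $G^*$, no cycle contains a new edge, and each path contains at most one. Replacing $x_{2i-1}x_{2i}$ by $x_{2i-1}\,u\,x_{2i}$ for each $i$ gives an exact arrangement of $G'$. Hence $\psi(G')\leq\psi(G^*)$.
\end{proof}

\section{Inserting the edges to the common neighbors}\label{sec:twin}

This section proves Theorem~\ref{thm:twin}. Throughout the section, the words \emph{odd} and \emph{even} refer to degrees in $G$. For $w\in\{u,v\}$, we write $\overline w$ for the other one of these two vertices.

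\subsection{The graph $F$}\label{sec:F}

Let $X_0$ be the set of common neighbors of $u$ and $v$. We choose a maximal set $Y$ of even vertices outside $\{u,v\}$ for which there are pairwise disjoint pairs $\{x_y,x'_y\}$, $y\in Y$, such that $x_y$ and $x'_y$ are distinct odd vertices of $X_0$ adjacent to $y$. The cycles $C_y=y\,x_y\,u\,x'_y\,y$ are pairwise edge-disjoint, and $|Y|\leq h$.

Let $X_1$ be the set of odd vertices of $X_0$ which lie in none of these pairs. By maximality, each even vertex outside $Y\cup\{u,v\}$ has at most one neighbor in $X_1$. We delete all these neighbors from $X_1$. If an odd number of vertices remain, we delete one more. Let $X$ be the resulting set. Then $|X|$ is even, and the following holds.
\begin{equation}\label{eq:clean}
\text{All vertices of $X$ are odd, and all their even neighbors lie in $Y\cup\{u,v\}$.}
\end{equation}

Let $F$ consist of the cycles $C_y$ for $y\in Y$ and all edges between $\{u,v\}$ and $X$. Then $F$ is Eulerian. Each non-isolated even vertex accounts for at most three vertices of $X_0\setminus X$, namely itself and at most two of its neighbors. So $|X_0\setminus X|\leq 3h+1$, which gives~\ref{tw:most}. Only the edges $yx_y$ and $yx'_y$ of $F$ avoid $u$ and $v$, which gives~\ref{tw:few}.

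It remains to prove~\ref{tw:cost}. The graph $F$ can be decomposed into $|Y|+|X|/2$ cycles of length four. If $|X|\leq 2h+6$, then~\ref{tw:cost} follows from~\eqref{eq:cycle}. So we assume that $|X|\geq 2h+7$.

\subsection{States}\label{sec:states}

Let $H$ be a spanning subgraph of $G$ with an arrangement $\mathcal D$. We call the edges of $G-H$ \emph{missing}. The \emph{excess} $g(x)$ of a vertex $x$ is the number of ends at $x$ if $x$ is even, and this number minus one if $x$ is odd. Our aim is to reach an arrangement with no missing edges in which all excesses are zero.

A \emph{state} consists of $H$ and $\mathcal D$, two disjoint sets $A,B\subseteq X$, a set $Z$ of non-isolated even vertices outside $Y\cup\{u,v\}$, and a path or cycle $P=s\,z_1\cdots z_t\,w$ of $G$, with the following properties.
\begin{enumerate}[label=\upshape(S\arabic*)]
\item\label{s:path} We have $s,w\in\{u,v\}$ and $t\geq 1$, and $z_1,\dots,z_t$ are distinct vertices of $X\setminus(A\cup B)$.
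\item\label{s:missing} The missing edges are exactly the following:
\begin{itemize}[nosep]
\item the edges of $P$;
\item both edges $xu$ and $xv$ for each $x\in A$;
\item one of the edges $xu$ and $xv$ for each $x\in B$;
\item the edges $yx'_y$ and $x'_yu$ for each $y\in Y$;
\item one edge from $y$ to $\{u,v\}$ for each $y\in Z$.
\end{itemize}
\item\label{s:excess} We have $g=-1$ on $B$ and $g=1$ on $Y\cup Z$. Moreover, $g(w)\in\{1,2\}$ and $g(\overline w)=1$. All other excesses are zero, and the excesses sum to zero.
\end{enumerate}
A missing edge need not belong to $F$, since rotations may remove other edges of $G$.

\begin{claim}\label{cl:bare}
In every state, the following hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{b:which} The bare vertices are the vertices of $B$ and the even vertices outside $Y\cup Z\cup\{u,v\}$. In particular, every bare neighbor of a vertex of $X$ lies in $B$.
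\item\label{b:count} At most $h+g(u)+g(v)$ bare vertices are non-isolated in $G$, and $|B|\leq h+3$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:bare}]
Statement~\ref{b:which} follows from~\ref{s:excess} and~\eqref{eq:clean}. As the excesses sum to zero, we have $|B|=|Y\cup Z|+g(u)+g(v)\leq h+3$. At most $h-|Y\cup Z|$ non-isolated even vertices are bare. Adding $|B|$ to this number gives~\ref{b:count}.
\end{proof}

\begin{claim}\label{cl:start}
There is a state with $|A|\geq h+4$ and at most $\psi(G-F)+3h+2$ cycles.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:start}]
We start with an exact arrangement of $G-F$ with $\psi(G-F)$ cycles. All excesses are zero, as $F$ is Eulerian. In particular, there is an end at each vertex of $X$. We choose $|Y|+3$ distinct vertices $a_y$ for $y\in Y$, $a_u$, $a_v$ and $a$ in $X$. For each $y\in Y$, we force an end along $a_y\,u\,x_y\,y$. Then we force ends along $a_uu$ and along $a_vv$. This creates at most $3h+2$ cycles.

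Let $B$ consist of $a_u$, $a_v$ and the vertices $a_y$. Put $A=X\setminus(B\cup\{a\})$, $Z=\varnothing$ and $P=u\,a\,v$. This is a state with $g(u)=g(v)=1$, and $|A|\geq(2h+7)-(h+3)=h+4$.
\end{proof}

\subsection{Passing from one state to the next}\label{sec:steps}

We now show that $A$ can be reduced to $h+4$ vertices without creating any cycle. The \emph{weight} of a state is $2|A|+g(u)+g(v)$.

\begin{claim}\label{cl:step}
For every state with $|A|\geq h+5$, there is a state of smaller weight with the same cycles in which $A$ has lost at most one vertex.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:step}]
Suppose first that $g(w)=1$. We apply Lemma~\ref{lem:rotate} with $z=w$ and $S=A$. This is possible, since the vertices of $A$ are not bare and their edges to $w$ are missing. By Claim~\ref{cl:bare}\ref{b:count}, the vertex $w$ has at most $h+2<|A|$ bare neighbors. So~\ref{r:success} holds for some $x\in A$. We transfer $x$ from $A$ to $B$, with $x\overline w$ as its missing edge. This gives a state with $g(w)=2$, and the weight has dropped by one.

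Now suppose that $g(w)=2$. Write $z_0=s$ and $z_{t+1}=w$. For $i=t,t-1,\dots,0$ in turn, we apply Lemma~\ref{lem:rotate} with $z=z_i$ and $S=\{z_{i+1}\}$, and we stop as soon as the outcome is~\ref{r:failure}. Just before the application with index $i$, the edges of $z_{i+1}\cdots z_{t+1}$ have been inserted, and the only change in the excesses, if any, is that an end has moved from $w$ to $z_{i+1}$. So the edge $z_iz_{i+1}$ is missing and $z_{i+1}$ is not bare, as the lemma requires. The excess at $w$ is still positive, so the bare vertices are the same as in the given state. There are three cases.

\smallskip\noindent\emph{Case 1. All applications have outcome~\ref{r:success}.} Then all edges of $P$ have been inserted, and $g(s)=2$ and $g(\overline s)=1$. We remove a vertex $a$ from $A$ and replace $P$ by $\overline s\,a\,s$. This gives a state, and the weight has dropped by two.

\smallskip
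In the other two cases, we stop at some index $i$, and an end moves to a bare neighbor $y$ of $z_i$. Then $g(u)=g(v)=1$, and the excess of $y$ has risen by one. The edges of $P$ which are still missing are those of $z_0\cdots z_i$, and the edge $z_iy$ has become missing.

\smallskip\noindent\emph{Case 2. We have $y\in B$.} Let $yw'$ be the edge from $y$ to $\{u,v\}$ which is missing in the given state. We remove $y$ from $B$ and replace $P$ by
$$P'=z_0\,z_1\cdots z_i\,y\,w'.$$
By~\ref{s:path}, the vertex $y$ is not among $z_1,\dots,z_i$. If $i=0$, then $w'\neq z_0$, since the edge $z_0y$ was present just before the last application and $yw'$ was not. So $P'$ is a path or a cycle. As $g(y)=0$, we obtain a state, and the weight has dropped by one.

\smallskip\noindent\emph{Case 3. We have $y\notin B$.} By Claim~\ref{cl:bare}\ref{b:which}, the vertex $y$ is even and lies outside $Y\cup Z\cup\{u,v\}$, and it has no neighbor in $X$. So $i=0$, and all edges of $P$ have been inserted. We add $y$ to $Z$, with $ys$ as its missing edge. We remove a vertex $a$ from $A$ and replace $P$ by $u\,a\,v$. As $g(y)=1$, we obtain a state, and the weight has dropped by three.

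\smallskip
Lemma~\ref{lem:rotate} does not change the cycles, so the claim follows.
\end{proof}

Weights are positive integers. So Claims~\ref{cl:start} and~\ref{cl:step} give a state with $|A|=h+4$ and at most $\psi(G-F)+3h+2$ cycles.

\subsection{Finishing}\label{sec:finish}

Starting from this state, we insert the missing edges in five steps.
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $s=w$, then $P$ is a cycle. Otherwise, we remove a vertex $a$ from $A$, and $P$ forms a cycle with $u\,a\,v$, as $a$ is not on $P$. We add this cycle to the arrangement. At least $h+3$ vertices remain in $A$.
\item We force an end along $y\,x'_y\,u$ for each $y\in Y$, and along the missing edge from $y$ to $\{u,v\}$ for each $y\in Z$. This creates at most $2h$ cycles. Now all excesses outside $B\cup\{u,v\}$ are zero, while $g(u),g(v)\geq 0$ and $g(u)+g(v)=|B|$.
\item Let $b_u$ and $b_v$ be the numbers of vertices of $B$ whose missing edge goes to $u$ and to $v$, respectively. Then $b_u+b_v=|B|$. Choose $p\in\{u,v\}$ with $g(p)\geq b_p$. We have $g(p)-b_p\leq|B|\leq h+3$, so we can remove $g(p)-b_p$ vertices $a$ from $A$ and force an end along $p\,a\,\overline p$ for each of them. Now $g(u)=b_u$ and $g(v)=b_v$.
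\item For each $x\in B$, we force an end from $\{u,v\}$ to $x$ along its missing edge. This creates at most $h+3$ cycles, and now all excesses are zero.
\item The only missing edges are those between $\{u,v\}$ and the remaining vertices of $A$. As $g(u)=0$, the current degree of $u$ has the same parity as its degree in $G$. So an even number of vertices remain in $A$. We add their edges as cycles of length four.
\end{enumerate}
Steps (3) and (5) together create at most $2(h+4)$ cycles. The result is an exact arrangement of $G$, and the number of its cycles is at most
$$\psi(G-F)+(3h+2)+1+2h+(h+3)+2(h+4)=\psi(G-F)+8h+14.$$
This proves~\ref{tw:cost}, and with it Theorem~\ref{thm:twin}.

\section{Graphs with a small hub set}\label{sec:hub}

Here we deduce Theorem~\ref{thm:hub} from Corollary~\ref{cor:degree}. Let $D$ be a hub set of size $k$. We assign each component of $G-D$ to a vertex of $D$ which is adjacent to all its vertices. For $r\in D$, let $X_r$ be the set of vertices of the components assigned to $r$. Let $G_r$ be the graph on $X_r\cup D$ formed by the edges of $G$ which meet $X_r$. The graphs $G_r$ and $G[D]$ partition the edges of $G$, and $r$ has degree $|X_r|$ in $G_r$.

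\begin{claim}\label{cl:forest}
For each $r\in D$, there is a forest $J_r\subseteq G_r$ such that $G_r-J_r$ can be decomposed into at most $|X_r|/2+48k^3$ cycles.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:forest}]
We take a spanning tree of each component of $G_r-r$, and we add one edge from $r$ to each of these components in which $r$ has a neighbor. This gives a spanning forest $T$ with the same components as $G_r$. Each component of $G_r$ has an even number of odd vertices, so $T$ has a subgraph $J_r$ with the same odd vertices as $G_r$. Then $G_r-J_r$ is Eulerian, and $J_r$ has at most one edge from $r$ to each component of $G_r-r$.

For a union $K$ of components of $G_r-r$, let $L_K$ be the subgraph of $G_r-J_r$ induced on $V(K)\cup\{r\}$. All vertices of $K$ have even degree in $L_K$, and hence so does $r$.

If $K$ is a single component which avoids $D$, then $r$ is adjacent in $L_K$ to all but at most one vertex of $K$. By Corollary~\ref{cor:degree} with $h=1$, the graph $L_K$ can be decomposed into $d_{L_K}(r)/2$ cycles.

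Now let $K$ be the union of the components which meet $D$. There are at most $k-1$ of them. So in $L_K$, the vertex $r$ is non-adjacent to at most $k-1$ vertices of $X_r$ and to $k-1$ other vertices of $D$. By Corollary~\ref{cor:degree} with $h=2k$, the graph $L_K$ can be decomposed into at most $d_{L_K}(r)/2+48k^3$ cycles. The degrees of $r$ in all these graphs sum to at most $|X_r|$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hub}]
Claim~\ref{cl:forest} gives at most $n/2+48k^4$ edge-disjoint cycles whose removal leaves the graph $L=G[D]\cup\bigcup_{r\in D}J_r$. Each forest $J_r$ has at most $|X_r|+k$ edges, so $L$ has at most $n+2k^2$ edges. Taking these as single edges proves~\ref{hub:all}.

Suppose that $G$ is Eulerian. Then $L$ is Eulerian, so it has a cycle decomposition. The vertices of $X_r$ have even degree in $G_r$, so all leaves of $J_r$ lie in $D$. Hence each vertex of $D$ has degree at most $k-1$ in each $J_r$, and so it has degree less than $k^2$ in $L$. Every cycle of $L$ meets $D$, since a cycle which avoids $D$ would lie in a single forest $J_r$. So any cycle decomposition of $L$ has at most $k^3/2$ cycles. This proves~\ref{hub:euler}.
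\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We showed that $\psi(G)$ is bounded by a polynomial in the number $h$ of even vertices. Conjecture~\ref{conj:hajos} predicts the bound $h/2$, and we have not proved it. A natural intermediate problem is to show that $\psi(G)=O(h)$. This would strengthen both Theorem~\ref{thm:main} and the Erd\H{o}s--Gallai theorem of~\cite{kim,oai}. Our exponent three arises because each of the $h$ even vertices is eliminated by up to $h-1$ applications of Theorem~\ref{thm:twin}, and each application costs $O(h)$ cycles.

It would also be interesting to replace the hub set in Theorem~\ref{thm:hub} by an arbitrary dominating set. We do not know whether every Eulerian graph on $n$ vertices with a dominating set of size two can be decomposed into $n/2+O(1)$ cycles.

\end{document}
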